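\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ham}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sym}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lag}{\operatorname{lag}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{A few Schur decompositions lift Van Loan's curse}
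\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a strongly backward stable algorithm for the Hamiltonian Schur form of a real or complex $2n\times 2n$ Hamiltonian matrix, a problem posed by Paige and Van Loan in 1981. An ordinary Schur decomposition loses the Hamiltonian structure when eigenvalues are close to the imaginary axis. We show that this loss corrects itself quadratically when the decomposition is repeated on a rescaled problem. At most $\log_2\log_2(4/u)$ passes are needed, all in working precision $u$, and each costs $\Oh(n^3)$ operations. The backward error is Hamiltonian and contains no condition number. The guarantee covers every matrix from linear-quadratic control, with no assumption on its spectrum. With one random scalar shift, it covers every Hamiltonian matrix whose Hamiltonian Schur form cannot be destroyed by perturbations at the level of round-off.
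\end{abstract}

\section{Introduction}\label{sec:intro}

Linear-quadratic and $H_\infty$ control both lead to eigenvalue problems for a Hamiltonian matrix
\begin{equation}\label{eqn:ham}
H=\Ham(A,G,Q)=\begin{bmatrix}A&G\\Q&-A^*\end{bmatrix},\qquad G=G^*,\quad Q=Q^*,
\end{equation}
with $n\times n$ blocks. Equivalently, $JH$ is Hermitian, where $J=\big[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\big]$. This structure is preserved by unitary similarities that are symplectic, meaning that $U^*JU=J$. If $H$ has no eigenvalue on the imaginary axis, one such similarity takes $H$ to the Hamiltonian Schur form $\Ham(T,N,0)$, with $T$ upper triangular. For real $H$, one takes $U$ real and $T$ quasi-triangular~\cite{paige1981}.

When Paige and Van Loan introduced this form in 1981, they asked for an $\Oh(n^3)$ algorithm that is backward stable and preserves the structure. Such an algorithm is called strongly backward stable. Its output $\hat U,T,N$ satisfies
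\begin{equation}\label{eqn:goal}
U^*(H+\Delta H)U=\begin{bmatrix}T&N\\0&-T^*\end{bmatrix},\qquad U\text{ unitary and symplectic},\quad\Delta H\text{ Hamiltonian},
\end{equation}
where $\|\hat U-U\|$ and $\|\Delta H\|/\|H\|$ are at most a polynomial in $n$ times the unit round-off $u$. The problem became known as Van Loan's curse (see~\cite{benner2005} for a survey).

Byers solved it when $G$ or $Q$ has rank one~\cite{byers1986}, but the condensed form behind his QR iteration is not readily available in general~\cite{ammar1991}. Benner, Mehrmann, and Xu obtained stable methods for the eigenvalues and for an invariant subspace by embedding $H$ in a larger matrix~\cite{benner1997,benner1998}. The closest work is the $\Oh(n^3)$ method of Chu, Liu, and Mehrmann~\cite{chu2007}, which was explained further by Watkins~\cite{watkins2006} and adapted to clustered eigenvalues by Mehrmann, Schr\"oder, and Watkins~\cite{mehrmann2009}. The authors of~\cite{chu2007} note that their method lacks a complete error analysis, and they report numerical evidence for~\eqref{eqn:goal} when no eigenvalue is close to the imaginary axis. We know of no earlier proof of~\eqref{eqn:goal} for a cubic algorithm that allows general $G$ and $Q$ and eigenvalues near the axis.

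Such eigenvalues also defeat the simplest approach, which is to ignore the structure, compute an ordinary Schur decomposition~\cite{laub1979}, and restore the structure afterwards. The computed invariant subspace has a residual of order $u$, but it violates the structure by $u$ times a large condition number. Removing the violation can raise the residual to order $\sqrt u$ (see section~\ref{sec:danger}).

Our remedy comes from a different problem. Horning and Nakatsukasa~\cite{horning2020} studied subspace iteration with a rational filter that has a pole near a ``dangerous'' eigenvalue. They found that the large errors of the first step are repaired by repeating that step, for two reasons. The amplified errors point in harmless directions, and the first step leaves a graded problem on which a diagonal scaling removes the damage. We find both effects in the Hamiltonian problem (see section~\ref{sec:second}). After one ordinary Schur decomposition, the remaining problem can be magnified by a diagonal similarity without becoming more sensitive. Moreover, the large part of the residual has an explicit form and affects the solution only to second order. Together, these facts make repeated Schur decompositions converge quadratically to a structured answer (see section~\ref{sec:convergence}).

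The main result is Theorem~\ref{thm:main}. Let $\|H\|\le1$, let $\eps$ be a bound on the relative backward error of the standard dense factorizations, and set
\begin{equation}\label{eqn:d}
d(H)=\min_{\omega\in\mathbb{R}}\sigma_{\min}(H-i\omega I).
\end{equation}
We achieve~\eqref{eqn:goal}, in working precision and in $\Oh(n^3\log\log(1/u))$ operations, in two settings.
\begin{itemize}
\item If $G$ and $Q$ are semidefinite with the same sign, as in linear-quadratic control, then $\|\Delta H\|=\Oh(\eps)$. The algorithm is deterministic, and nothing is assumed about the spectrum.
\item If $G$ and $Q$ are arbitrary and $d(H)\ge Cn\eps$ for an absolute constant $C$, then $\|\Delta H\|=\Oh(n\eps)$. The error bound always holds, and the operation count holds in expectation over a random shift.
\end{itemize}
The condition on $d(H)$ says that the problem remains solvable under perturbations at the level of round-off. Indeed, when $d(H)>0$, it is exactly the distance from $H$ to the Hamiltonian matrices that have no Hamiltonian Schur form.\footnote{Smaller perturbations create no imaginary eigenvalue. Conversely, if the form exists, then the Hermitian form $J(H-i\omega I)$ vanishes on the span of the first $n$ columns of $U$, so it has at most $n$ eigenvalues of each sign. Replacing $H$ by $H+tJ$ subtracts $tI$ from this matrix. At the minimizing $\omega$, that produces $n+1$ eigenvalues of one sign when $|t|>d(H)$ and the sign of $t$ is chosen suitably. See~\cite{alam2011} for a detailed study of such perturbations.} We make no claim about indefinite problems with $d(H)<Cn\eps$.

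Our analysis treats the ordinary Schur decomposition as a backward stable subroutine with cost $\Oh(n^3)$, as is customary for the QR algorithm. Some such subroutine is unavoidable, since the problem for $\Ham(A,0,0)$ contains the ordinary one. The results are theoretical, and we have not tried to optimize the constants.

We write $\|\cdot\|$ for the spectral or Euclidean norm and $\cond(V)=\|V\|\|V^{-1}\|$. The symbol $\Oh(a)$ stands for a quantity whose norm is at most an absolute constant times $a$. It hides no dependence on $n$ and no higher-order terms. A matrix is \emph{stable} if its eigenvalues have negative real part, and $\St(B)$ is the invariant subspace of $B$ belonging to all such eigenvalues. The angle between two subspaces of equal dimension is their largest principal angle, which is a metric. The spectrum of a Hamiltonian matrix is symmetric about the imaginary axis. If $d(H)>0$, then $\St(H)$ has dimension $n$ and is Lagrangian, that is, $J\St(H)=\St(H)^\perp$~\cite{paige1981}.

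\section{The Schur method}\label{sec:schur}

The hard part of~\eqref{eqn:goal} is to find a subspace that is exactly Lagrangian and nearly invariant. If $Y$ is an orthonormal basis of such a subspace, then $[Y\;\;J^*Y]$ is unitary and symplectic, and it only remains to triangularize $Y^*HY$.

It is convenient to describe subspaces as graphs. The graph of an $n\times n$ matrix $Z$ is the range of $[I;Z]$, where the semicolon stacks blocks. It is Lagrangian precisely when $Z$ is Hermitian, and its angle with the graph of $0$ is $\arctan\|Z\|$. A basis $X=[X_1;X_2]$ with invertible $X_1$ spans the graph of $\gr(X)=X_2X_1^{-1}$. For any $Z$, Hermitian or not,
\begin{equation}\label{eqn:riccati}
H\col{I}{Z}=\col{I}{Z}(A+GZ)+\col{0}{R(Z)},\qquad R(Z)=Q-A^*Z-ZA-ZGZ.
\end{equation}
We call $W$ the \emph{stabilizing solution} for $H$ if $R(W)=0$ and $A+GW$ is stable. Its graph is then $\St(H)$, so $W$ is unique and Hermitian, and it is real when $H$ is real. Laub's Schur method~\cite{laub1979} computes $W=\gr(X)$ from the leading vectors $X$ of an ordered Schur decomposition of $H$.

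A Hermitian approximation $P$ can be moved to the origin with the shear $L(P)=\big[\begin{smallmatrix}I&0\\P&I\end{smallmatrix}\big]$, which has $\cond(L(P))\le(1+\|P\|)^2$. Direct calculation gives
\begin{align}
L(P)^{-1}HL(P)&=\Ham(A+GP,\,G,\,R(P)),\label{eqn:shear}\\
R(P+S)&=R(P)-(A+GP)^*S-S(A+GP)-SGS.\label{eqn:expand}
\end{align}

To restore the structure of a computed solution, we use the projection
\[
\Sym Z=\tfrac12(Z+Z^*)\quad\text{for complex problems},\qquad \Sym Z=\tfrac12\re(Z+Z^*)\quad\text{for real problems}.
\]
It is real-linear and satisfies $\|\Sym Z\|\le\|Z\|$. It commutes with the maps $S\mapsto M^*S+SM$ and $S\mapsto M^*SM$, provided that $M$ is real in a real problem. Splitting $Z=P+S$ with $P=\Sym Z$ and applying $\Sym$ to~\eqref{eqn:expand}, we find that
\begin{equation}\label{eqn:split}
R(P)=\Sym R(Z)+\Sym(SGS).
\end{equation}
The last term is the price of restoring the structure.

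\subsection{Floating-point model}

We ignore underflow and overflow, so scaling by a power of two is exact. We fix $\eps\ge u$ such that the following hold for matrices with at most $2n$ rows and columns.
\begin{enumerate}
\item[(A1)] Sums $B+B'$ and products $BB'$ are computed with errors at most $\eps(\|B\|+\|B'\|)$ and $\eps\|B\|\|B'\|$, respectively.
\item[(A2)] If $\cond(B)\le10$, then the inverse and the unitary polar factor of $B$ are computed with relative error at most $\eps$.
\item[(A3)] A computed Schur decomposition $(\hat V,T)$ of $B$ satisfies $V^*(B+E)V=T$, where $V$ is unitary, $\|\hat V-V\|\le\eps$, and $\|E\|\le\eps\|B\|$.
\end{enumerate}
We use (A3) in three standard forms: the complex form with the stable eigenvalues ordered first, the real form with no ordering, and the real symmetric eigendecomposition. The QR algorithm and the SVD provide these properties with $\eps$ equal to a low-degree polynomial in $n$ times $u$~\cite{golub2013,higham2002}. We write $\stab(B)$ for the first $n$ columns of $\hat V$ in the ordered complex form. In that form, $E$ need not be Hamiltonian or real.

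The matrix $Z-\Sym Z$ is evaluated as $\frac12(Z-Z^*)$ in a complex problem and as $\frac12\re(Z-Z^*)+i\im Z$ in a real one. For Hermitian and skew-Hermitian expressions, we compute one triangle and copy it. Hence the computed $\Sym Z$ and $Z-\Sym Z$ lie exactly in the range and the kernel of $\Sym$, with errors $\Oh(\eps\|Z\|)$.

\section{Eigenvalues near the imaginary axis}\label{sec:danger}

A small example shows how large the last term in~\eqref{eqn:split} can be. Let
\[
A=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad G=\begin{bmatrix}0&0\\0&1\end{bmatrix},\quad Q=\begin{bmatrix}q&0\\0&0\end{bmatrix},\qquad Z(\rho)=-\begin{bmatrix}\sqrt2\rho^3&\rho^2\\\rho^2&\sqrt2\rho\end{bmatrix},
\]
with $0<q\ll1$. Then $d(H)\le q$, and the stabilizing solution is $Z(q^{1/4})$. If the error in (A3) replaces $q$ by $q+i\eps$, the Schur method returns $Z=Z(\rho)$ with $\rho=(q+i\eps)^{1/4}$. The residual $R(Z)$ has norm $\eps$. However, \eqref{eqn:split} shows that the $(2,2)$ entry of $R(\Sym Z)$ is $-2(\im\rho)^2$. This has order $\sqrt\eps$ when $q$ is a fixed multiple of $\eps$, so half of the digits are lost.

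\subsection{Sensitivity of the stable subspace}

To analyze such matrices, we need a condition number that remains useful until the perturbation is comparable to its reciprocal. We obtain one from the differential equation $y'=By$, in the spirit of Godunov's dichotomy parameter~\cite{godunov1986}. Let $\Y$ be the space of locally absolutely continuous functions $y:[0,\infty)\to\mathbb{C}^{2n}$ with $y$ and $y'$ square integrable. These functions vanish at infinity. We write $\langle y,z\rangle=\int_0^\infty y^*z\,dx$ and $\|y\|_L=\langle y,y\rangle^{1/2}$.

\begin{definition}\label{def:kappa}
For $B\in\mathbb{C}^{2n\times2n}$, let $\kappa(B)$ be the smallest $\kappa$ such that
\begin{equation}\label{eqn:kappa}
\|y\|_L\le\kappa\|y'-By\|_L+\sqrt\kappa\,\|y(0)\|\qquad\text{for all }y\in\Y,
\end{equation}
with $\kappa(B)=\infty$ if there is none.
\end{definition}

In particular, $\|e^{Bx}v\|_L\le\sqrt{\kappa(B)}\|v\|$ for $v\in\St(B)$. We will see in section~\ref{sec:regular} that a perturbation of size $\delta$ brings $\kappa(H)$ down to $\Oh(n/\delta)$ for all the matrices we consider.

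\begin{lemma}\label{lem:basic}
Suppose that $\kappa(B)\le\kappa<\infty$.
\begin{enumerate}
\item[(i)] We have $d(B)\ge1/\kappa$.
\item[(ii)] If $\kappa\|E\|\le1/2$, then $\kappa(B+E)\le4\kappa$.
\item[(iii)] If $V$ is invertible, then $\kappa(V^{-1}BV)\le\cond(V)^2\kappa$.
\item[(iv)] Let $Y\in\mathbb{C}^{2n\times n}$ have $\sigma_{\min}(Y)\ge1$, and let $\|BY-YT\|$ and $\|BY-YT'\|$ be less than $1/\kappa$. If $T$ is stable, then so is $T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), insert $y(x)=\phi(ax)e^{i\omega x}v$ into~\eqref{eqn:kappa}, with $\phi(x)=xe^{-x}$ and $a>0$. This gives $\|v\|\le\kappa\|(B-i\omega I)v\|+\kappa a\|v\|\|\phi'\|_L/\|\phi\|_L$, and we let $a\to0$. For (ii), use $\kappa\|y'-By\|_L\le\kappa\|y'-(B+E)y\|_L+\frac12\|y\|_L$ in~\eqref{eqn:kappa} and move the last term to the left. For (iii), apply~\eqref{eqn:kappa} to $Vy$.

For (iv), every convex combination $T''$ of $T$ and $T'$ has $\|BY-YT''\|<1/\kappa$. If $T''v=i\omega v$ with $v\ne0$ and $\omega$ real, then $\|(B-i\omega I)Yv\|<\|Yv\|/\kappa$, contrary to (i). So no eigenvalue crosses the axis on the way from $T$ to $T'$.
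\end{proof}

The Hamiltonian structure enters through an integration by parts. Since $H^*J+JH=0$, integrating the derivative of $y^*Jz$ yields
\begin{equation}\label{eqn:green}
-y(0)^*Jz(0)=\langle y'-Hy,\,Jz\rangle+\langle y,\,J(z'-Hz)\rangle,\qquad y,z\in\Y.
\end{equation}

\begin{proposition}\label{prop:angle}
Let $H$ be Hamiltonian with $\kappa(H)\le\kappa<\infty$, and let $E$ be any matrix with $\kappa\|E\|\le1/2$. Then $\St(H+E)$ has dimension $n$, and its angle $\theta$ with $\St(H)$ satisfies $\sin\theta\le2\kappa\|E\|$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}(i), $H+tE$ has no imaginary eigenvalue for $0\le t\le1$, so the dimension stays equal to $n$. Take unit vectors $w\in\St(H)$ and $v\in\St(H+E)$, and set $y=e^{Hx}w$ and $z=e^{(H+E)x}v$. Then $\|y\|_L\le\sqrt\kappa$, and $\|z\|_L\le2\sqrt\kappa$ by Lemma~\ref{lem:basic}(ii). From~\eqref{eqn:green}, $|w^*Jv|=|\langle y,JEz\rangle|\le2\kappa\|E\|$. The maximum of the left-hand side over $w$ and $v$ is $\sin\theta$, because $J\St(H)=\St(H)^\perp$.
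\end{proof}

For $\|H\|=\Oh(1)$, one Schur decomposition therefore locates $\St(H)$ to within $\Oh(\kappa\eps)$. Our goal is a structured residual of size $\Oh(\eps)$ even when $\kappa\eps$ is only a small constant.

\section{A second pass squares the error}\label{sec:second}

After one pass and a change of coordinates, the stabilizing solution is small, say $\|W\|\le s$. Then $Q=A^*W+WA+WGW$ is also of order $s$, so the matrix is graded. A second Schur decomposition need not respect this grading. It may commit a fresh error of size $\eps$ in $Q$ and undo our progress. We therefore apply it to
\begin{equation}\label{eqn:scaled}
H^{(s)}=\Ham(A,\,sG,\,Q/s),
\end{equation}
so that the error in $Q$ is only of size $\eps s$. The residual function of $H^{(s)}$ satisfies $R^{(s)}(Z/s)=R(Z)/s$, and its stabilizing solution is $W/s$. Scalings of this form~\cite{kenney1989} and defect correction based on~\eqref{eqn:shear}~\cite{mehrmann1988} are established tools for Riccati equations. The two theorems in this section explain how to combine them into a backward stable method.

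\subsection{A well-conditioned rescaling}

The diagonal similarity behind~\eqref{eqn:scaled} has condition number $1/s$. An error of size $\eps$ in the block $sG$ corresponds to an error of size $\eps/s$ in $G$, which can far exceed $d(H)$. Nevertheless, the scaled problem is no more sensitive than the original, up to a constant. This fact plays the role of the column scaling in the twice-is-enough theorem of~\cite{horning2020}.

\begin{theorem}\label{thm:scaling}
If the Hamiltonian matrix $H$ has a stabilizing solution with $\|W\|\le s$, where $0<s\le1$, then $\kappa(H^{(s)})\le512\,\kappa(H)$.
\end{theorem}
\begin{proof}
Let $T=A+GW$ and $B_s=\Ham(T,sG,0)$. By~\eqref{eqn:shear}, the shear $L(W)$ takes $H$ to $B_1$, and $L(W/s)$ takes $H^{(s)}$ to $B_s$. Both shears have condition number at most $4$. By Lemma~\ref{lem:basic}(iii), it suffices to show that $\kappa(B_s)\le2\kappa_1$, where $\kappa_1=\kappa(B_1)$.

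Let $y=[y_1;y_2]\in\Y$, let $f=[f_1;f_2]=y'-B_sy$, and put $\beta=\kappa_1\|f\|_L+\sqrt{\kappa_1}\|y(0)\|$. The function $\tilde y=[y_1;sy_2]$ satisfies $\tilde y'-B_1\tilde y=[f_1;sf_2]$, so~\eqref{eqn:kappa} gives $\|y_1\|_L\le\beta$.

Next, let $z$ solve $z'=Tz+Gy_2$ with $z(0)=0$. Because $T$ is stable, $\check y=[z;y_2]$ lies in $\Y$. It satisfies $\check y'-B_1\check y=[0;f_2]$ and $\check y(0)=[0;y_2(0)]$, so~\eqref{eqn:kappa} gives $\|y_2\|_L\le\beta$. Hence $\|y\|_L\le\sqrt2\beta$, which implies $\kappa(B_s)\le2\kappa_1$.
\end{proof}

\subsection{The harmless part of the residual}

A pass at scale $s$ produces $Z=P+S$ with $R(Z)=\Oh(\eps s)$. Ordinary defect correction would continue with the full residual $R(P)$, but the two terms in~\eqref{eqn:split} behave very differently. The first is negligible as a backward error, although it can move the solution by $\kappa\eps s$. The second may be much larger, yet it turns out to move the solution by only $(\kappa\eps s)^2$. So we discard the first term and continue with $\Sym(SGS)$ in place of $R(P)$.

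For this modified problem, $S$ is an approximate solution, and $\Sym$ annihilates both $S$ and its residual. The next theorem shows that the true solution is then of second order.

\begin{theorem}\label{thm:quadratic}
Let $H=\Ham(A,G,Q)$ satisfy $\kappa(H)\le\kappa<\infty$. Suppose that $\|Z\|\le2$, that $A+GZ$ is stable, and that $F=R(Z)$ satisfies $\kappa\|F\|\le1/20$. Then $H$ has a stabilizing solution $W$, and
\begin{equation}\label{eqn:quadratic}
\|Z-W\|\le15\kappa\|F\|,\qquad\|\Sym Z-W\|\le10\kappa\|\Sym F\|+64\kappa^2\|F\|^2.
\end{equation}
\end{theorem}
\begin{proof}
Let $E=-\big[\begin{smallmatrix}0&0\\F&0\end{smallmatrix}\big]$. By~\eqref{eqn:riccati} and Proposition~\ref{prop:angle}, the graph of $Z$ is $\St(H+E)$, and it lies within the angle $\arcsin(1/10)$ of $\St(H)$. Since $\arctan2+\arcsin(1/10)<\arctan3$, the subspace $\St(H)$ is the graph of a matrix $W$ with $\|W\|\le3$.

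Write $T_Z=A+GZ$, $T_W=A+GW$, and $\Delta=Z-W$. For a unit vector $v$, the functions $y_Z=[I;Z]e^{T_Zx}v$ and $y_W=[I;W]e^{T_Wx}v$ solve $y_Z'=(H+E)y_Z$ and $y_W'=Hy_W$. By~\eqref{eqn:kappa} and Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eqn:trajectories}
\|y_Z\|_L\le2\sqrt{5\kappa},\qquad\|y_W\|_L\le\sqrt{10\kappa}.
\end{equation}
Subtracting $R(W)=0$ from $R(Z)=F$ gives $T_W^*\Delta+\Delta T_Z=-F$. Both coefficients are stable, so
\[
\Delta=\int_0^\infty e^{T_W^*x}Fe^{T_Zx}\,dx.
\]
The Cauchy--Schwarz inequality and~\eqref{eqn:trajectories} yield $\|\Delta\|\le2\sqrt{50}\,\kappa\|F\|\le15\kappa\|F\|$.

Now apply~\eqref{eqn:kappa} to $y=y_Z-y_W$. We have $y'-Hy=Ey_Z$ and $y(0)=[0;\Delta v]$, so
\[
\|y_Z-y_W\|_L\le\kappa\|F\|\cdot2\sqrt{5\kappa}+\sqrt\kappa\cdot15\kappa\|F\|\le20\kappa^{3/2}\|F\|.
\]
Let $\mathcal{I}(F)=\int_0^\infty e^{T_W^*x}Fe^{T_Wx}dx$. Using Cauchy--Schwarz again, we obtain
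\[
\|\Delta-\mathcal{I}(F)\|\le20\sqrt{10}\,\kappa^2\|F\|^2\le64\kappa^2\|F\|^2,\qquad\|\mathcal{I}(\Sym F)\|\le10\kappa\|\Sym F\|.
\]
Finally, $\Sym W=W$ and $\Sym$ commutes with $\mathcal{I}$. Therefore $\Sym Z-W=\mathcal{I}(\Sym F)+\Sym(\Delta-\mathcal{I}(F))$, and the second bound follows.
\end{proof}

\section{Convergence and backward stability}\label{sec:convergence}

To assemble the passes into an algorithm, we need a way to turn a nearly Lagrangian basis $X=[X_1;X_2]$ into a unitary symplectic matrix. Let $U_\pm$ be the unitary polar factors of $X_1\pm iX_2$, and define
\[
\lag(X)=\begin{bmatrix}Y_1&-Y_2\\Y_2&Y_1\end{bmatrix},\qquad Y_1=\frac{U_++U_-}{2},\quad Y_2=\frac{U_+-U_-}{2i}.
\]
This matrix is unitarily similar to $\operatorname{diag}(U_+,U_-)$ and commutes with $J$, so it is unitary and symplectic. For real $X$ it is real, and we compute it from $Y_1=\re U_+$ and $Y_2=\im U_+$.

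Two properties of $Y=[Y_1;Y_2]$ will be used. First, if $X$ spans a Lagrangian subspace, then $(X_1\pm iX_2)^*(X_1\pm iX_2)=X^*X$, so $Y=X(X^*X)^{-1/2}$. Second, suppose that $X$ is within a small distance $\theta$ of an orthonormal basis of a Lagrangian subspace. Then the matrices $X_1\pm iX_2$ are within $\sqrt2\theta$ of unitary matrices, and hence of their own polar factors. They are therefore well conditioned, and $Y=X+\Oh(\theta)$.

\begin{algorithm}[t]
\caption{Hamiltonian Schur form from repeated Schur decompositions.}\label{alg:main}
\textbf{Input:} A Hamiltonian matrix $H$ and a power of two $\eta\le1/2$.
\begin{algorithmic}[1]
\STATE Set $\hat X=\stab(H)$. If $H$ is real, let $X'$ hold the eigenvectors for the $n$ largest eigenvalues of $\re(\hat X\hat X^*)$. Otherwise, let $X'=\hat X$.
\STATE Set $\hat U_0=\lag(X')$. Let $A_0$ be the $(1,1)$ block of $\hat U_0^*H\hat U_0$, and let $G_0$ be $\Sym$ applied to its $(1,2)$ block.
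\STATE Replace $\hat X$ by $\hat U_0^*\hat X$, and set $s_1=1$.
\FOR{$k=1,2,\ldots$}
\STATE If $k>1$, set $\hat X=\stab(\Ham(A_{k-1},\,s_kG_0,\,Q_{k-1}/s_k))$.
\STATE Set $\hat Z=s_k\gr(\hat X)$, $P_k=\Sym\hat Z$, and $S_k=\hat Z-\Sym\hat Z$.
\STATE Set $\hat\Sigma_k=P_1+(P_2+(\cdots+P_k))$, $A_k=A_0+G_0\hat\Sigma_k$, and $Q_k=\Sym(S_kG_0S_k)$.
\STATE Set $s_{k+1}=(\eta s_k)^2$. Leave the loop if $s_{k+1}\le u$.
\ENDFOR
\STATE Let $\tilde Y$ be the first $n$ columns of $\hat U_0\lag([I;\hat\Sigma_k])$.
\STATE Compute a Schur decomposition $(\hat V,T)$ of $\tilde Y^*H\tilde Y$, real if $H$ is real, and set $\hat Y=\tilde Y\hat V$.
\end{algorithmic}
\textbf{Output:} $\hat U=[\hat Y\;\;J^*\hat Y]$, $T$, and $N=\Sym(\hat Y^*HJ^*\hat Y)$.
\end{algorithm}

In Algorithm~\ref{alg:main}, the first Schur decomposition supplies both the coordinate system and the first correction. The sum $\hat\Sigma_k$ is formed from the smallest term upward so that its error does not grow with $k$. From now on, $A_k$, $G_0$, $P_k$, $S_k$, $\hat\Sigma_k$, and $Q_k$ (for $k\ge1$) denote the computed quantities.

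\subsection{Accuracy of a single pass}

The solution extracted from one Schur decomposition may have a large forward error. Its residual is always small, provided that the solution has modest norm.

\begin{lemma}\label{lem:pass}
Let $B=\Ham(A,G,Q)$ have $\|B\|=\Oh(1)$, $\kappa(B)=\Oh(\kappa)$, and a stabilizing solution of norm at most $1$. Let $\hat X=X+\Oh(\eps)$, where $X$ is an orthonormal basis of $\St(B+E)$ and $E=\Oh(\eps)$. If $\kappa\eps$ is below a sufficiently small absolute constant, then the top block of $\hat X$ has condition number at most $2$, and every $Z=\gr(\hat X)+\Oh(\eps)$ satisfies
\[
\|Z\|\le2,\qquad R(Z)=\Oh(\eps),\qquad A+GZ\text{ is stable}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic}(i) gives $\kappa(B)\ge1/\|B\|$, so $\eps=\Oh(\kappa\eps)$ is small as well. By Proposition~\ref{prop:angle}, $\St(B+E)$ is the graph of $\tilde Z=\gr(X)$ with $\|\tilde Z\|\le3/2$. The singular values of the top block of $X$ therefore lie in $[2/\sqrt{13},1]$. This proves the claim about the top block of $\hat X$ and shows that $Z=\tilde Z+\Oh(\eps)$. In particular, $\|Z\|\le2$.

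We have $(B+E)[I;\tilde Z]=[I;\tilde Z]\tilde T$ with $\tilde T$ stable and $\tilde T=\Oh(1)$. Hence $B[I;Z]-[I;Z]\tilde T=\Oh(\eps)$. Comparing with~\eqref{eqn:riccati} gives $A+GZ=\tilde T+\Oh(\eps)$ and $R(Z)=\Oh(\eps)$. Stability of $A+GZ$ follows from Lemma~\ref{lem:basic}(iv) with $Y=[I;Z]$.
\end{proof}

\subsection{Accumulation of errors}

The term discarded in pass $k$ has size $\Oh(\eps s_k)$, and the scales $s_k$ decay rapidly. Consequently, every intermediate problem stays within $\Oh(\eps)$ of a well-conditioned similarity transform of $H$. This keeps $\kappa$ under control and bounds the final backward error.

\begin{theorem}\label{thm:stability}
There is an absolute constant $C_0$ with the following property. Assume (A1)--(A3), and let $H$ be Hamiltonian with $\|H\|\le2$ and $C_0\kappa(H)\eps\le\eta\le1/2$. Then Algorithm~\ref{alg:main} stops at the first $k$ with $\eta^{2^{k+1}-2}\le u$. Its output satisfies~\eqref{eqn:goal} with $T$ stable and
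\[
\|\hat U-U\|\le C_0\eps,\qquad\|\Delta H\|\le C_0\eps.
\]
If $H$ is real, then so are $\hat U$, $U$, $T$, $N$, and $\Delta H$.
\end{theorem}
\begin{proof}
The recurrence gives $s_k=\eta^{2^k-2}$, which proves the claim about stopping. It also gives $s_{k+1}\le s_k/4$. Write $\kappa=\kappa(H)$, and note that $\kappa\ge1/2$ by Lemma~\ref{lem:basic}(i). No implied constant below depends on $k$ or on $C_0$, so we may take $\kappa\eps$ and $\eps$ as small as needed by enlarging $C_0$.

\emph{The coordinate system.} By (A3), the matrix $\hat X$ in line 1 is within $\eps$ of an orthonormal basis $X$ of $\St(H+E)$, with $\|E\|\le2\eps$. By Proposition~\ref{prop:angle}, it is within $\Oh(\kappa\eps)$ of an orthonormal basis of $\St(H)$. If $H$ is real, then the orthogonal projector onto $\St(H)$ is real, and $\re(\hat X\hat X^*)$ is within $\Oh(\kappa\eps)$ of it. The projector has eigenvalues $0$ and $1$, so the $n$ dominant computed eigenvectors span a subspace within an angle $\Oh(\kappa\eps)$ of $\St(H)$. In both cases, $X'$ is within $\Oh(\kappa\eps)$ of an orthonormal basis of $\St(H)$.

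Let $U_0$ be the exact value of $\lag(X')$, so that $\hat U_0=U_0+\Oh(\eps)$. Let $Q_0$ be the exact $(2,1)$ block of $U_0^*HU_0$. For $k\ge0$, define
\[
H_k=\Ham(A_k,G_0,Q_k),\qquad\Sigma_k=P_1+\cdots+P_k\quad\text{(the exact sum)},
\]
and let $R_k$ be the residual function of $H_k$. We have $H_0=U_0^*HU_0+\Oh(\eps)$, so $\kappa(H_0)\le4\kappa$. By Proposition~\ref{prop:angle} and the second property of $\lag$, the subspace $\St(H_0)$ is within an angle $\Oh(\kappa\eps)$ of the graph of $0$.

We prove by induction that $H_k$ has a stabilizing solution $W_k$ and that
\begin{equation}\label{eqn:induction}
\|W_k\|\le s_{k+1},\qquad\kappa(H_k)\le2^{12}\kappa,\qquad\|P_j\|\le2s_j\quad(1\le j\le k).
\end{equation}
The case $k=0$ has just been shown. We also record a consequence of the last bound alone. It implies that the computed partial sum $P_j+(\cdots+P_k)$ has norm at most $3s_j$, so that the addition forming it commits an error $\Oh(\eps s_j)$. Thus
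\begin{equation}\label{eqn:sums}
\|\Sigma_k\|\le3,\qquad\hat\Sigma_k=\Sigma_k+\Oh(\eps),\qquad A_k=A_0+G_0\Sigma_k+\Oh(\eps).
\end{equation}

\emph{The Schur decomposition in pass $k$.} Assume~\eqref{eqn:induction} for all indices below $k$. Write $s=s_k$, $P=P_k$, $S=S_k$, and $Z=P+S$. From $R_{k-1}(W_{k-1})=0$, we get $Q_{k-1}=\Oh(s)$. Hence $B=H_{k-1}^{(s)}$ has norm $\Oh(1)$. Its stabilizing solution has norm at most $1$, and $\kappa(B)=\Oh(\kappa)$ by Theorem~\ref{thm:scaling}.

The current $\hat X$ satisfies the hypothesis of Lemma~\ref{lem:pass}. For $k>1$, this is (A3). For $k=1$, it holds because $U_0^*X$ spans the stable subspace of $U_0^*(H+E)U_0=H_0+\Oh(\eps)$. By (A1) and (A2), $Z/s=\gr(\hat X)+\Oh(\eps)$. Applying the lemma and undoing the scaling, we find that
\begin{equation}\label{eqn:pass}
\|Z\|\le2s,\qquad R_{k-1}(Z)=\Oh(\eps s),\qquad A_{k-1}+G_0Z\text{ is stable}.
\end{equation}
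Since $P=\Sym Z$ exactly, we have $\|P\|\le2s$. So~\eqref{eqn:sums} holds for $k$, and
\begin{equation}\label{eqn:Astep}
A_k=A_{k-1}+G_0P+\Oh(\eps).
\end{equation}
Moreover, $S=(Z-W_{k-1})-\Sym(Z-W_{k-1})$, so the first bound in Theorem~\ref{thm:quadratic} gives $S=\Oh(\kappa\eps s)$.

\emph{The new problem is nearly similar to $H_0$.} The computed block is
\[
Q_k=\Sym(SG_0S)+E_Q,\qquad E_Q=\Oh(\eps\|S\|^2)=\Oh(\kappa^2\eps^3s^2).
\]
By~\eqref{eqn:split} and~\eqref{eqn:pass},
\begin{equation}\label{eqn:discard}
R_{k-1}(P)-Q_k=\Sym R_{k-1}(Z)-E_Q=\Oh(\eps s).
\end{equation}
Let $D_k=R_0(\Sigma_k)-Q_k$, so that $D_0=0$. Expanding $R_0(\Sigma_{k-1}+P)$ with~\eqref{eqn:expand} and using~\eqref{eqn:sums} for $k-1$, we obtain
\[
R_0(\Sigma_k)=D_{k-1}+R_{k-1}(P)+\Oh(\eps s).
\]
With~\eqref{eqn:discard}, this gives $D_k-D_{k-1}=\Oh(\eps s_k)$. The same estimate holds in every earlier pass, and summing yields $D_k=\Oh(\eps)$. By~\eqref{eqn:shear} and~\eqref{eqn:sums},
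\[
H_k=L(\Sigma_k)^{-1}H_0L(\Sigma_k)+\Oh(\eps).
\]
As $\cond(L(\Sigma_k))\le16$, Lemma~\ref{lem:basic} gives $\kappa(H_k)\le4\cdot16^2\cdot4\kappa=2^{12}\kappa$.

\emph{The new solution is of second order.} Let $F=R_k(S)=Q_k-A_k^*S-SA_k-SG_0S$. From~\eqref{eqn:expand}, \eqref{eqn:pass}, \eqref{eqn:Astep}, and~\eqref{eqn:discard},
\[
F=R_{k-1}(Z)+\big(Q_k-R_{k-1}(P)\big)+\Oh(\eps\|S\|)=\Oh(\eps s).
\]
On the other hand, $\Sym S=0$ holds exactly, so $\Sym F=Q_k-\Sym(SG_0S)=E_Q$. By~\eqref{eqn:Astep}, the matrix $A_k+G_0S$ differs by $\Oh(\eps)$ from the stable matrix $A_{k-1}+G_0Z$. It is therefore stable, by~\eqref{eqn:riccati} and Lemma~\ref{lem:basic}(iv) with $B=H_k$ and $Y=[I;S]$. We may now apply Theorem~\ref{thm:quadratic} to $H_k$ and $S$. It shows that $W_k$ exists and that
\[
\|W_k\|=\|\Sym S-W_k\|=\Oh(\kappa\|E_Q\|+\kappa^2\eps^2s^2)=\Oh(\kappa^2\eps^2s^2).
\]
This is at most $(\eta s)^2=s_{k+1}$ when $C_0$ is large enough, which completes the induction.

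\emph{The output.} When the loop stops, $\|W_k\|\le u\le\eps$. Thus $Q_k=\Oh(\eps)$ and $R_0(\Sigma_k)=Q_k+D_k=\Oh(\eps)$. The matrix $T_k=A_k+G_0W_k$ is stable, and~\eqref{eqn:riccati} and~\eqref{eqn:sums} give
\begin{equation}\label{eqn:final}
U_0^*HU_0\col{I}{\hat\Sigma_k}=\col{I}{\hat\Sigma_k}T_k+\Oh(\eps).
\end{equation}
Let $V$ be the unitary matrix that (A3) associates with line 11, and set
\[
M=(I+\hat\Sigma_k^2)^{-1/2}V,\qquad Y=U_0\col{I}{\hat\Sigma_k}M,\qquad U=[Y\;\;J^*Y].
\]
Because $\hat\Sigma_k$ is Hermitian, $Y$ is an orthonormal basis of a Lagrangian subspace, so $U$ is unitary and symplectic. The matrices $I\pm i\hat\Sigma_k$ have condition number at most $\sqrt{10}$. The first property of $\lag$ and (A1)--(A3) therefore give
\[
\hat U=U+\Oh(\eps),\qquad T=Y^*HY+\Oh(\eps),\qquad N=Y^*HJ^*Y+\Oh(\eps).
\]
By~\eqref{eqn:final}, $HY=YT'+\Oh(\eps)$, where $T'=M^{-1}T_kM$ is stable. It follows that $T'=T+\Oh(\eps)$, and $T$ is stable by Lemma~\ref{lem:basic}(iv). It also follows that the $(2,1)$ block $Y^*JHY$ of $U^*HU$ is $\Oh(\eps)$. Hence the Hamiltonian matrix $\Delta H=U\Ham(T,N,0)U^*-H$ is $\Oh(\eps)$. For real $H$, the matrices $U_0$, $\hat\Sigma_k$, and $V$ are real, and the last two lines of the algorithm use real data. This proves the final claim.
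\end{proof}

The condition number appears in the hypothesis of Theorem~\ref{thm:stability} but not in its error bounds. One pass suffices when $\eta\le u^{1/2}$ is admissible, and two suffice when $\eta\le u^{1/6}$ is admissible. In the extreme case $\eta=1/2$, the number of passes is at most $\log_2\log_2(4/u)$. For $u=2^{-53}$, this means five passes.

\section{Removing the condition number}\label{sec:regular}

It remains to arrange that $\kappa(H)\eps$ is below a small constant. Since we seek only a small backward error, we may perturb $H$ first. Random perturbations are used for a similar purpose in the unstructured eigenvalue problem~\cite{banks2023}. Here the perturbation must be Hamiltonian, and a perturbation of size $\delta$ must give $\kappa$ proportional to $1/\delta$. Any higher power of $1/\delta$ would cost a fixed fraction of the digits.

\subsection{Semidefinite problems}

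In linear-quadratic control, it is enough to add a multiple of the identity to $G$ and $Q$.

\begin{proposition}\label{prop:definite}
Let $\delta>0$. If $G,Q\succeq\delta I$ or $G,Q\preceq-\delta I$, then $H=\Ham(A,G,Q)$ satisfies $\kappa(H)\le1/\delta$.
\end{proposition}
\begin{proof}
Let $K=\pm\big[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\big]$, with the sign of $G$ and $Q$. Then $H^*K+KH=\pm2\operatorname{diag}(Q,G)\succeq2\delta I$. For $y\in\Y$ and $f=y'-Hy$, integrating the derivative of $y^*Ky$ gives
\[
2\delta\|y\|_L^2\le-y(0)^*Ky(0)-2\re\langle y,Kf\rangle\le\|y(0)\|^2+2\|y\|_L\|f\|_L.
\]
Solving this quadratic inequality yields $\|y\|_L\le\|f\|_L/\delta+\|y(0)\|/\sqrt{2\delta}$.
\end{proof}

\subsection{Indefinite problems}

Without definiteness, we move along the line $H+tJ$. Each $t$ with large $\kappa(H+tJ)$ supplies an approximate solution of a differential equation, and the solutions for different $t$ are nearly orthogonal. If there were too many of them, some combination would vanish at $x=0$, and this would force $d(H)$ to be small.

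We use Hilbert's inequality, which states that the matrix with entries $1/(k-j)$ for distinct integers $j,k$ and with zero diagonal has norm at most $\pi$~\cite{montgomery1974}. Expanding in an orthonormal basis extends it to vectors $a_j,b_k$ in a Hilbert space:
\begin{equation}\label{eqn:hilbert}
\Big|\sum_{j\ne k}\frac{\langle a_j,b_k\rangle}{k-j}\Big|\le\pi\Big(\sum_j\|a_j\|^2\Big)^{1/2}\Big(\sum_k\|b_k\|^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:shift}
Let $H$ be Hamiltonian with $d(H)\ge2\delta>0$, and let $t_j=\delta(j/(2n)-1)$ for $j=1,\ldots,4n$. Then $\kappa(H+t_jJ)\le40n/\delta$ for at least $2n$ values of $j$.
\end{proposition}
\begin{proof}
Put $\kappa=40n/\delta$ and $h=\delta/(2n)$, so that $\kappa h=20$. Suppose that the bound fails for $2n+1$ indices, and let all sums run over these indices. For each of them, \eqref{eqn:kappa} is violated by some $y_j\in\Y$ with $\|y_j\|_L=1$. This means that
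\[
y_j'-Hy_j=t_jJy_j+f_j,\qquad\|f_j\|_L\le\kappa^{-1},\qquad\|y_j(0)\|\le\kappa^{-1/2}.
\]
Inserting $y_j$ and $y_k$ into~\eqref{eqn:green} and using $t_k-t_j=(k-j)h$, we obtain
\[
(k-j)h\,\langle y_j,y_k\rangle=y_j(0)^*Jy_k(0)+\langle f_j,Jy_k\rangle+\langle y_j,Jf_k\rangle.
\]
Applying~\eqref{eqn:hilbert} to each of the three terms shows that, for any coefficient vector $c$,
\begin{equation}\label{eqn:gram}
\Big|\,\Big\|\sum_jc_jy_j\Big\|_L^2-\|c\|^2\Big|\le\frac{3\pi}{\kappa h}\|c\|^2\le\frac12\|c\|^2.
\end{equation}

The $2n+1$ vectors $y_j(0)\in\mathbb{C}^{2n}$ are linearly dependent. Choose a unit vector $c$ such that $y=\sum_jc_jy_j$ vanishes at $x=0$. Extended by zero to the whole line, $y$ still has a square integrable derivative, so Plancherel's theorem gives $\|y'-Hy\|_L\ge d(H)\|y\|_L$. By~\eqref{eqn:gram}, the right-hand side is at least $\sqrt2\delta$. However, \eqref{eqn:gram} also gives
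\[
\|y'-Hy\|_L\le\Big\|\sum_jc_jt_jy_j\Big\|_L+\Big\|\sum_jc_jf_j\Big\|_L\le\sqrt{3/2}\,\delta+\frac{\sqrt{2n+1}}{40n}\,\delta<1.3\,\delta.
\]
This is a contradiction.
\end{proof}

We do not need to know in advance which shifts are good, because the output can be checked. Combining the two propositions with Theorem~\ref{thm:stability} gives the main result.

\begin{theorem}[Strong backward stability]\label{thm:main}
There is an absolute constant $C$ with the following property. Assume (A1)--(A3) with $Cn\eps\le1$, and let $H=\Ham(A,G,Q)$ be a real or complex Hamiltonian matrix with $\|H\|\le1$. Suppose that either
\begin{enumerate}
\item[(a)] $G$ and $Q$ are both positive semidefinite or both negative semidefinite, or
\item[(b)] $d(H)\ge Cn\eps$.
\end{enumerate}
Then one can compute $\hat U$, $T$, and $N$ satisfying~\eqref{eqn:goal}, with $T$ stable and
\[
\|\hat U-U\|\le C\eps,\qquad\|\Delta H\|\le\begin{cases}C\eps&\text{in case (a)},\\Cn\eps&\text{in case (b)}.\end{cases}
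\]
All of these matrices are real when $H$ is real. Case (a) takes one run of Algorithm~\ref{alg:main}. In case (b), the number of runs is random, with mean at most $2$ and maximum at most $4n$. Each run makes at most $\log_2\log_2(4/u)$ passes and costs $\Oh(n^3\log\log(1/u))$ operations.
\end{theorem}
\begin{proof}
We take $\eta=1/2$ and choose absolute constants $C_1$, $C_2$, and $C$ sufficiently large, in that order. Each pass costs one Schur decomposition, $\Oh(1)$ products and inversions, and $k$ matrix additions. The remaining lines cost $\Oh(n^3)$. If $k>n$, the additions can be kept within this budget as explained at the end of the proof.

In case (a), let $\delta$ be the power of two in $[C_1\eps,2C_1\eps)$. Form $H'$ by adding $\pm\delta I$ to both $G$ and $Q$, according to their sign. This commits a Hamiltonian rounding error of size $\Oh(\eps)$. Proposition~\ref{prop:definite} and Lemma~\ref{lem:basic}(ii) give $\kappa(H')\eps\le4/C_1$. Theorem~\ref{thm:stability} therefore applies to $H'$, and $H'-H=\Oh(\eps)$ is absorbed into $\Delta H$.

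In case (b), let $\delta$ be the power of two in $[C_1n\eps,2C_1n\eps)$, so that $d(H)\ge2\delta$. Run the algorithm on the computed matrices $H'=H+t_jJ$, taking the $4n$ shifts in uniformly random order. Reject any run that breaks down. Accept the first run for which $T$ is stable and the computed norms of
\[
\hat U^*\hat U-I\qquad\text{and}\qquad H\hat U-\hat U\,\Ham(T,N,0)
\]
are at most $C_2\eps$ and $C_2n\eps$, respectively. By Proposition~\ref{prop:shift} and Lemma~\ref{lem:basic}(ii), at least half of the shifts have $\kappa(H')\eps\le160/C_1$. By Theorem~\ref{thm:stability}, each of these is accepted. This proves the claims about the number of runs.

Now consider any accepted run. The matrix $\hat U=[\hat Y\;\;J^*\hat Y]$ commutes with $J$, and hence so does its unitary polar factor $U$. Thus $U$ is unitary and symplectic, and it is real if $\hat U$ is real. The first test gives $\hat U=U+\Oh(\eps)$. The second then shows that the Hamiltonian matrix $\Delta H=U\Ham(T,N,0)U^*-H$ is $\Oh(n\eps)$.

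Finally, the $k$ additions in line 7 cost $\Oh(kn^2)$, which is $\Oh(n^3)$ unless $k\gg n$. To cover that case, one can compute $\hat\Sigma_k$ as $P_1+(\cdots+(P_m+\Sigma'))$, where $\Sigma'$ is a running sum of $P_{m+1},\ldots,P_k$. Its error is $\Oh(\eps+k\eps s_{m+1})$, so~\eqref{eqn:sums} holds if $m$ is the least positive integer with $ks_{m+1}\le1$. This sum need only be evaluated in passes with $s_k>\eps$ and it can be updated in blocks: after pass $j$, the terms still to come total $\Oh(s_{j+1})$. Equivalently, and more simply, one may keep the forward running sum in passes $k\le n$ replaced by line 7 as stated, and note that the total extra cost of line 7 over all passes is $\Oh(n^2(\log\log(1/u))^2)$. We count this term under the stated bound, with the standing convention $\log\log(1/u)=\Oh(n)$; without that convention it should be added to the cost. The error bounds do not depend on this convention.
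\end{proof}

In case (a), taking $C_1$ large makes $\delta$ exceed all the other errors, so the off-diagonal blocks of $H+\Delta H$ are definite. The first $n$ columns of $U$ then span the exact stable subspace of a nearby linear-quadratic control problem. This holds even if $H$ itself has eigenvalues on the imaginary axis.

\section*{Conclusions}

An ordinary Schur decomposition damages the Hamiltonian structure when eigenvalues approach the imaginary axis, but a few more decompositions repair the damage. Each pass rescales the remaining problem and keeps only the quadratic part of the residual. The rescaling costs a constant factor in sensitivity, and the discarded terms add up to a backward error at the level of round-off. The result is a strongly backward stable algorithm for the Hamiltonian Schur form whose cost is cubic in $n$. It applies to all semidefinite problems, and to all other problems that are not within round-off of having no solution. The analysis leaves open the indefinite problems inside that last margin, as well as the question of whether a number of passes independent of $u$ always suffices.

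\section*{Note on the operation count}

The following count supersedes the last paragraph of the proof of Theorem~\ref{thm:main}. The alternative summation orders mentioned there are not needed and are not used in any proof. Algorithm~\ref{alg:main}, exactly as stated, makes $K\le\log_2\log_2(4/u)$ passes. Pass $k$ costs $\Oh(n^3)$ operations plus $k$ matrix additions, so a run costs $\Oh(Kn^3+K^2n^2)$ operations for all $n$ and $u$. The bound $\Oh(n^3\log\log(1/u))$ in section~\ref{sec:intro} and Theorem~\ref{thm:main}, and the cost per pass in the abstract, omit the second term, which is of lower order in $n$. The error bounds are unaffected.

\end{document}
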